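# SPARSE NOETHER NORMALIZATION

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine, up to an additive logarithmic term, how sparse a Noether normalization can be made in terms of the singularities of the variety. Let $X$ be an affine cone of dimension $d$ and codimension $c$ whose singular locus has codimension $\sigma$ in $X$, and put $\delta=\max(0,c-\sigma)$. We prove that $X$ has a linear system of parameters with $O(\delta+\log d)$ terms in each form, and that $\delta/4$ terms per form may be necessary on average. In particular, every smooth $n$-fold in $\mathbf P^{2n+1}$ has Noether complexity $O(n\log n)$ in every system of coordinates, while smooth $n$-folds in $\mathbf P^{3n}$ can have Noether complexity of order $n^2$.

For arbitrary ideals in $m$ variables, we show that one fixed sequence of $O(m)$ elementary substitutions can replace a generic change of coordinates in the theorems of Noether, Bertini and Bayer–Stillman.

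## Introduction

Let $k$ be an infinite field, and let $J$ be a homogeneous ideal of $S=k[x_1,\dots,x_m]$ with $\dim S/J=d$. Any $d$ sufficiently general linear forms are a system of parameters modulo $J$, and so give a Noether normalization. Many algorithms begin by choosing such forms, and thereby lose whatever sparseness the input had.

[Eisenbud-Huneke-Vasconcelos 1992] asked for simple systems of parameters and simple Noether normalizations. [Eisenbud-Sturmfels 1994] made the second question quantitative. They defined the *Noether complexity* as the least total number of terms in a linear system of parameters. They expressed it through the Chow form, showed that computing it is NP-hard, and proposed two heuristics.

Further methods for keeping the coordinates sparse appear in [Bermejo-Gimenez 2006, Hashemi 2008, Robertz 2009, Hashemi-Schweinfurter-Seiler 2018]. Other costs of normalization, namely randomness and degree, are studied in [Mulmuley 2017] and [Bruce-Erman 2019]. To our knowledge, the quadratic bound supplied by linear algebra has remained the only general bound on the Noether complexity, even for smooth varieties.

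In the first section we show that the worst case is governed by a single number $\delta$, which compares the codimension of the variety with that of its singular locus. Our main result, Theorem 1.3, produces parameters with $O(\delta+\log d)$ terms each. Their supports are chosen at random, and no Chow form or initial ideal is used. Theorem 1.4 shows that the bound has the right order whenever $\delta\ge\log d$. For smooth $n$-folds in $\mathbf P^r$ this reveals a transition at $r=2n$ (Corollary 1.5). We do not know whether the term $\log d$ can be removed from the bound on the Noether complexity.

When $\delta$ is large, the parameters may have to be dense. In the second section we show that they can nevertheless be reached in $O(m)$ elementary steps, for every ideal (Theorem 2.1). The pairs of variables used in these steps depend only on $m$. The same theorem applies to systems of parameters in an ideal.

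Varieties are reduced and are considered over the algebraic closure of $k$. "Almost all" refers to a dense Zariski-open set. We write $[m]=\{1,\dots,m\}$, and $\log$ is the natural logarithm. No effort has been made to optimize constants.

## 1. Sparse parameters in the given coordinates

Let $X\subset\mathbf A^m$ be the cone defined by $J$, of dimension $d\ge2$ and codimension $c=m-d$. Forms $f_1,\dots,f_d$ of positive degree are a system of parameters if their only common zero on $X$ is the origin. We write $N(X)$ for the Noether complexity.

### Two obstructions

Row reduction of any linear system of parameters gives $N(X)\le d(c+1)$. Without a hypothesis on $X$, nothing better is true.

**Cautionary Example 1.1.** Let $X$ be the union of all coordinate $d$-planes. A form with at most $c$ terms vanishes on one of these planes, so it cannot be a parameter. Hence $N(X)=d(c+1)$.

Even quadratic monomial ideals can have Noether complexity of order $m^2$. Indeed, for some $\varepsilon>0$ there are large graphs on $m$ vertices that have stable sets of size $\varepsilon m$, and in which no $\varepsilon m$ vertices meet all maximum stable sets. This is proved in [Xu 2026], building on a construction of Gao and Shangguan. Every parameter modulo the edge ideal of such a graph has more than $\varepsilon m$ terms. ∎

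One might hope that for smooth varieties a single sparse choice of supports would always work. This is not so.

**Cautionary Example 1.2.** Let $X$ be the cone of $2\times(d-1)$ matrices of rank at most one, with the $m=2d-2$ entries labeled in some order. The entries of the first row vanish on a subcone of dimension $d-1$. If two linear forms together involve $s\le m/4$ variables, then under a random labeling both vanish on this subcone with probability at least $3^{-s}$. In that case they are not part of a system of parameters.

Thus sparse supports must either depend on $X$ or be random. Supports that are chosen without looking at $X$, and that fail with probability at most $d^{-2}$, must have size at least of order $\log d$. ∎

### A method for finding a sparse Noether normalization

Let $\Sigma\subset X$ consist of the origin and all points at which $X$ is not smooth of dimension $d$. Put $\sigma=d-\dim\Sigma$ and
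$$\delta(X)\;=\;\max(0,\;c-\sigma)\;=\;\max(0,\;m-2d+\dim\Sigma).$$
For the cone over a smooth $n$-fold in $\mathbf P^r$ we have $\delta(X)=\max(0,r-2n-1)$. In Example 1.1 we have $\delta(X)=c-1$.

**Theorem 1.3.** *Let $\delta\ge\delta(X)$ be an integer, and put $K=1000(\delta+\log d)$. Then $X$ has a linear system of parameters in which each form has at most $2K$ terms. In particular,*
$$N(X)\;\le\;2000\,d\,\bigl(\delta(X)+\log d\bigr).$$
*More precisely, suppose that $K<m$. Form sets $B_1,\dots,B_d\subseteq[m]$ by putting each $j$ into each $B_i$ independently with probability $1-e^{-K/m}$. With probability at least $1-d^{-2}$, every $B_i$ has at most $2K$ elements, and the forms*
$$f_i=\sum_{j\in B_i}c_{ij}x_j,\qquad i=1,\dots,d,\tag{$*$}$$
*are a system of parameters for almost all $c_{ij}\in k$.*

The singular locus need not be computed in order to use this result.

**Algorithm 1.3′.**

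*Input:* Generators of $J$, and the dimension $d$.

For $\delta=0,1,2,4,8,\dots$, draw the sets $B_i$ as in Theorem 1.3, taking $B_i=[m]$ once $K\ge m$. Choose random coefficients in $(*)$. Stop as soon as $S/(J+(f_1,\dots,f_d))$ has dimension zero.

*Output:* The forms $f_1,\dots,f_d$. ∎

For sufficiently general coefficients, the algorithm stops at some $\delta\le2\delta(X)$ with probability at least $1-d^{-2}$.

The dependence on $\delta$ cannot be improved, even by allowing parameters of higher degree.

**Theorem 1.4.** *Let $m>d\ge2$, and let $\delta$ be an integer with $\max(0,m-2d)\le\delta\le m-d$. There is an irreducible cone $X\subset\mathbf A^m$ of dimension $d$ with $\delta(X)\le\delta$, every homogeneous system of parameters of which has at least $d(\delta+1)/4$ terms in all. If $\delta=m-2d$, then $X$ is the cone over a smooth projective variety.*

Taking $d=n+1$ and $m=r+1$ in the two theorems gives the following.

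**Corollary 1.5.** *Let $n\ge2$. The largest Noether complexity of a smooth $n$-fold in $\mathbf P^r$ is $O(n\log n)$ for $r\le2n+\log n$. For $r\ge2n+\log n$ it lies between two positive absolute constants times $n(r-2n)$.*

Every smooth projective $n$-fold embeds in $\mathbf P^{2n+1}$. The first bound holds for every such embedding, whatever its degree, and in every characteristic.

For $B\subseteq[m]$ put
$$X_B=X\cap\{x_j=0\text{ for }j\in B\},\qquad \rho(B)=d-\dim X_B .$$
The function $\rho$ is increasing. Given sets $B_1,\dots,B_d$ and $U\subseteq[d]$, write $B_U=\bigcup_{i\in U}B_i$. Our starting point is the following criterion, which is Proposition 1.4 of [Eisenbud-Sturmfels 1994] with $X$ in place of affine space.

**Proposition 1.6.** *If $\rho(B_U)\ge|U|$ for every $U\subseteq[d]$, then the forms $(*)$ are a system of parameters for almost all $c_{ij}$.*

To verify the criterion, we must show that a small random set of variables is very unlikely to vanish on a subvariety of small codimension. Such subvarieties may be far too numerous to count. Instead we intersect them with one another, doubling both the number of variables and the codimension at each step, until we reach sets of variables so large that linear algebra rules them out.

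### Proofs

*Proof of Proposition 1.6.* Let $A$ be the affine space of coefficients, and let $I\subset A\times X$ be defined by $f_1=\dots=f_d=0$. For $x\in X$, let $U(x)$ be the set of $i$ such that $x\in X_{B_i}$.

The locus where $U(x)=U$ lies in $X_{B_U}$, so it has dimension at most $d-|U|$. Over each of its points, the equations impose $d-|U|$ independent linear conditions on $A$. Hence $\dim I\le\dim A$, and almost every fiber of $I\to A$ is finite. These fibers are cones, so they consist of the origin alone. ∎

We shall use the dimension inequality: if $Z$ and $Z'$ are irreducible subvarieties of a smooth variety of pure dimension $n$, then every component of $Z\cap Z'$ has dimension at least $\dim Z+\dim Z'-n$. The geometry of $X$ enters the proof of Theorem 1.3 through the next lemma. Fix an integer $\delta\ge\delta(X)$.

**Lemma 1.7.** *If $\rho(B)\le a$, $\rho(B')\le a$ and $|B\cap B'|\ge\delta+2a+1$, then $\rho(B\cup B')\le2a$.*

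*Proof.* Choose components $Z$ of $X_B$ and $Z'$ of $X_{B'}$ of dimension at least $d-a$. They are cones, so they meet. Let $Z''$ be a component of $Z\cap Z'$.

Both $Z$ and $Z'$ lie in a coordinate subspace of dimension $m-\delta-2a-1$. The dimension inequality in this subspace gives
$$\dim Z''\;\ge\;2(d-a)-(m-\delta-2a-1)\;=\;2d-m+\delta+1\;>\;\dim\Sigma .$$
Thus $Z''$ meets $X\setminus\Sigma$, which is smooth of pure dimension $d$. Applying the dimension inequality there gives $\dim Z''\ge d-2a$. Since $Z''\subseteq X_{B\cup B'}$, the lemma follows. ∎

For $\tau>0$, let $B(\tau)$ be a random subset of $[m]$ that contains each element independently with probability $1-e^{-\tau}$. The union of independent copies of $B(\tau)$ and $B(\tau')$ is distributed as $B(\tau+\tau')$. Put
$$\pi(\tau,a)=\Pr\bigl[\rho(B(\tau))\le a\bigr].$$

**Lemma 1.8.** *Let $a\ge0$ be an integer, and put $p=1-e^{-\tau}$ and $\gamma=\delta+2a+1$. If $\gamma\le pm/4$, then*
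$$\pi(\tau,a)\;\le\;e^{-pm/8}+4^{\gamma}\,\pi(2\tau,2a)^{1/2}.$$

*Proof.* Let $C$ be a uniformly random $\gamma$-element subset of $[m]$, and let $B,B'$ be copies of $B(\tau)$, all three independent. For any set $W\subseteq[m]$ with $|W|\ge pm/2$,
$$\Pr[C\cup B=W]=\frac{\binom{|W|}{\gamma}}{\binom m\gamma}\,p^{|W|-\gamma}(1-p)^{m-|W|}\;\ge\;\Bigl(\frac{|W|-\gamma}{pm}\Bigr)^{\gamma}\Pr[B=W]\;\ge\;4^{-\gamma}\Pr[B=W].$$
Chernoff's bound gives $\Pr[\,|B|<pm/2\,]\le e^{-pm/8}$. Summing over the sets $W$ with $\rho(W)\le a$, we obtain
$$\theta:=\Pr[\rho(C\cup B)\le a]\;\ge\;4^{-\gamma}\bigl(\pi(\tau,a)-e^{-pm/8}\bigr).$$

Conditional on $C$, the events $\rho(C\cup B)\le a$ and $\rho(C\cup B')\le a$ are independent and equally likely. By the Cauchy–Schwarz inequality, both occur with probability at least $\theta^2$. When they do, Lemma 1.7 gives
$$\rho(B\cup B')\le\rho(C\cup B\cup B')\le2a.$$
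Hence $\theta^2\le\pi(2\tau,2a)$. ∎

*Proof of Theorem 1.3.* If $K\ge m$, then any linear system of parameters will do. Suppose that $K<m$. Since $m-2d\le\delta<m/1000$, we have $m\le3d$. Also $K\ge1000\delta+693$.

Put $\lambda=K/m$ and $P_u=\pi(\lambda u,u)$. If $|U|=u$, then $B_U$ is distributed as $B(\lambda u)$, so $U$ violates the criterion of Proposition 1.6 with probability at most $P_u$. We claim that
$$P_u\;\le\;Q_u:=\exp\Bigl(-\frac{Ku}{80}+3\delta+5u\log_2\frac du\Bigr)\qquad\text{for }1\le u\le d/2.\tag{1.1}$$
The proof is by descending induction on $u$.

Suppose first that $\lambda u\ge9$, that is, $Ku\ge9m$. If $\rho(B)\le u$, then $B$ omits at least $\dim X_B\ge d/2\ge m/6$ indices. Therefore
$$P_u\le2^me^{-\lambda um/6}=2^me^{-Ku/6}\le e^{-Ku/12}\le Q_u .$$

Now suppose that $\lambda u<9$. Then $u<27d/K<d/4$, so (1.1) holds for $2u$. The number $p=1-e^{-\lambda u}$ is at least $\lambda u/10$. Hence $pm\ge Ku/10$, and
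$$pm/4\ge(25\delta+17)u\ge\delta+2u+1.$$
Lemma 1.8 now gives
$$P_u\le e^{-Ku/80}+4^{\delta+3u}\,Q_{2u}^{1/2}.$$
The first term is at most $e^{-5}Q_u$. We have $Q_{2u}^{1/2}=e^{-3\delta/2-5u}Q_u$ and $\log4<1.39$, so the second term is at most $e^{-0.8}Q_u$. The sum is less than $Q_u$, which proves (1.1).

We next add up the probabilities of failure. Since $K/80=12.5(\delta+\log d)$ and $5\log_2d<7.3\log d$, we have $d^uQ_u\le d^{-4u}$. The nonempty sets $U$ of size at most $d/2$ therefore contribute at most $1/(d^4-1)$.

For $|U|=u>d/2$, put $v=d-u+1$. There are at most $d^v$ such sets $U$. If $\rho(B_U)<u$, then $B_U$ omits at least $v$ indices, and this has probability at most $m^ve^{-\lambda uv}$. Since $\lambda u\ge K/6$, these sets contribute at most
$$\sum_{v\ge1}\bigl(dm\,e^{-K/6}\bigr)^v\le d^{-100}.\tag{1.2}$$

Finally, each $|B_i|$ has mean at most $K$. By Chernoff's bound, some $|B_i|$ exceeds $2K$ with probability at most $de^{-K/3}\le d^{-100}$. The three contributions add up to less than $d^{-2}$, and Proposition 1.6 completes the proof. ∎

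*Proof of Theorem 1.4.* Put $b=\lfloor\delta/2\rfloor$, so that $m-2b\ge d$, and let $Y=\mathbf P^1\times\mathbf P^{d-2}$. Choose distinct points $t_B\in\mathbf P^1(k)$, one for each $b$-element set $B\subseteq[m]$. Let $p_j$ be a binary form whose zeros are simple and are exactly the $t_B$ with $j\in B$. The $p_j$ all have the same degree, and at most $b$ of them vanish at any one point.

Let $q_1,\dots,q_m$ be general sections of the very ample line bundle $\mathcal O_Y(1,1)$, and put $s_j=p_jq_j$. For the $s_j$ to vanish at a given point imposes at least $m-b>\dim Y$ independent conditions on the $q_j$. Hence the $s_j$ have no common zero. They are sections of an ample bundle, so they define a finite morphism $\varphi:Y\to\mathbf P^{m-1}$. Let $X$ be the cone over its image.

We first bound the singular locus. Let $\xi\subset Y$ be a subscheme of length two. At least $m-2b$ of the $p_j$ are units on $\xi$. As the $q_j$ vary, the corresponding restrictions $s_j|_\xi$ run independently through a two-dimensional vector space. If $\xi$ lies in a fiber of $\varphi$, these restrictions span at most a line, which is a condition of codimension at least $m-2b-1$.

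The subschemes $\xi$ form a family of dimension $2d-2$. So for general $q_j$, those that lie in fibers form a family of dimension at most $2d-m+2b-1$, which is empty if this number is negative. Away from their images, the finite map $\varphi$ is a closed immersion. Therefore
$$\dim\Sigma\le\max(0,\;2d-m+2b).$$
It follows that $\delta(X)\le\max(0,m-2d,2b)\le\delta$, and that $\Sigma=\{0\}$ when $\delta=m-2d$.

For every $b$-element set $B$, the cone over $\varphi(t_B\times\mathbf P^{d-2})$ has dimension $d-1$ and lies in $X_B$. Suppose that two members of a homogeneous system of parameters had at most $b$ terms between them. Choose $B$ to contain a variable from each of these terms. Then both members vanish on $X_B$, and the remaining $d-2$ members cannot cut $X_B$ down to the origin.

So any two parameters have at least $b+1$ terms between them. Averaging over pairs, the total number of terms is at least $d(b+1)/2\ge d(\delta+1)/4$. ∎

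### Two further bounds

Two other hypotheses force sparseness even when $\delta$ is large. In both proofs the $B_i$ are independent copies of $B(\lambda)$, for a suitable $\lambda$. By Markov's inequality, $\sum|B_i|\le2\lambda md$ with probability at least $1/2$.

**Proposition 1.9.** *Let $X$ be the cone over a smooth projective variety $Y$. Let $r$ be an integer with $1\le r\le d/4$ such that any two irreducible subvarieties of $Y$ of codimension at most $r$ meet. Then $N(X)\le16\,(md/r)\log m$. In particular, smooth complete intersections of any codimension have Noether complexity $O(m\log m)$.*

*Proof.* For $a\le r$, the conclusion of Lemma 1.7 holds with no hypothesis on $B\cap B'$, because $Z$ and $Z'$ meet at a smooth point of $X$. Hence $\pi(\tau,a)^2\le\pi(2\tau,2a)$.

Put $\lambda=8(\log m)/r$ and $P_u=\pi(\lambda u,u)$. For $r<u\le d/2$, counting omitted indices gives
$$P_u\le(me^{-\lambda u})^{d-u}\le e^{-\lambda ud/4}.$$
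Since $P_u^2\le P_{2u}$ for $u\le r$, descending induction gives $P_u\le e^{-\lambda ud/4}\le m^{-8u}$ for all $u\le d/2$. The sets $U$ of size greater than $d/2$ contribute at most $\sum_{v\ge1}(dm\,e^{-\lambda d/2})^v$, as in (1.2). Thus the criterion of Proposition 1.6 fails with probability less than $1/2$.

If $Y$ is a smooth complete intersection and $d\ge4$, we may take $r=\lfloor d/4\rfloor$. Indeed, by the Lefschetz hyperplane theorem in $\ell$-adic cohomology, the class of a subvariety of codimension at most $r$ is a nonzero multiple of a power of the hyperplane class. For $d<4$, use $N(X)\le dm$. ∎

The next upper bound uses the passage to an initial ideal proposed in [Eisenbud-Sturmfels 1994]. The lower bound uses random hypergraphs, as in [Alon 1990].

**Proposition 1.10.** *If $X$ is equidimensional of degree $D$, then $N(X)\le4m\log(20Dd^2)$. Conversely, if $m\ge2d$ and $m^2\le D\le e^{2d}$, there is an equidimensional $X$ of degree at most $D$ with $N(X)\ge(m/8)\log D$.*

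*Proof.* An initial ideal of a prime ideal has equidimensional zero set [Kalkbrener-Sturmfels 1995]. So an initial ideal of the ideal of $X$ defines a union of at most $D$ coordinate $d$-planes, indexed by sets $F\subseteq[m]$. Passing to initial ideals shows that $\rho(B)\ge\min_F|B\cap F|$.

Put $\lambda=(2/d)\log(20Dd^2)$. If a set $U$ of size $u$ violates the criterion, then $B_U$ omits $v=d-u+1$ elements of some $F$. With $\mu=\min(u,v)$, we have $uv\ge\mu d/2$ and $\binom du\binom dv\le d^{2\mu}$. The probability of failure is therefore at most
$$2D\sum_{\mu\ge1}\bigl(d^2e^{-\lambda d/2}\bigr)^\mu<1/2.$$

For the converse, take the union of $D$ independent random coordinate $d$-planes, and put $s=\lfloor(m/8d)\log D\rfloor\le m/4$. A given set of $s$ variables vanishes on a random plane with probability at least $(1-2s/m)^d\ge D^{-1/2}$. Since $2^me^{-\sqrt D}<1$, the planes can be chosen so that every set of $s$ variables vanishes on one of them. Every parameter then has more than $s$ terms. ∎

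## 2. Generic coordinates in linearly many steps

We now allow arbitrary ideals, and measure a change of coordinates by the number of elementary steps needed to carry it out.

A *word* of length $L$ on $[m]$ is a sequence of ordered pairs $(i_1,j_1),\dots,(i_L,j_L)$ with $i_\ell\ne j_\ell$. Given $t\in k^L$, start from $y=x$, and at step $\ell$ replace $y_{j_\ell}$ by $y_{j_\ell}+t_\ell\,y_{i_\ell}$. The result is $y=g(t)x$, where $g(t)$ is a product of $L$ elementary matrices. A generic flag requires $\binom m2$ such steps.

Recall that $y_1,\dots,y_m$ is *filter-regular* on $S/J$ if each $y_j$ lies in no associated prime of $J+(y_1,\dots,y_{j-1})$, except possibly the irrelevant ideal.

**Theorem 2.1.** *For every $m$ there is a word of length at most $12000\,m$ with the following properties.*

*(a) Let $f=(f_1,\dots,f_m)$ be regular functions without a common zero on a variety $Y$, and put $h=g(t)f$. For almost all $t$ and every $j$, the subscheme $h_1=\dots=h_j=0$ of $Y$ is empty or has dimension at most $\dim Y-j$. It is smooth if $Y$ is smooth and $k$ has characteristic zero.*

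*(b) Let $J\subset S$ be a homogeneous ideal with $\dim S/J=d$. For almost all $t$, the forms $y_1,\dots,y_d$ are a Noether normalization, and $y_1,\dots,y_m$ is filter-regular on $S/J$.*

*(c) Let $Y\subset\mathbf P^{m-1}$ be irreducible, and let $k$ have characteristic zero. For almost all $t$ and every $j<\dim Y$, the section of $Y$ by $y_1=\dots=y_j=0$ is irreducible.*

Filter-regularity is the condition that the theorem of [Bayer-Stillman 1987] requires of generic coordinates; see also [Bermejo-Gimenez 2006]. So in (b), the reverse lexicographic initial ideal of $J$, with $y_1$ as the smallest variable, has the same regularity and depth as $J$.

The order of growth in Theorem 2.1 is optimal. For the union of the coordinate axes, $y_1$ must involve every variable, and this takes at least $m-1$ steps.

**Corollary 2.2.** *(i) If $f_1,\dots,f_m$ generate an ideal of codimension $c$ in a polynomial ring, then $O(m)$ elementary operations turn them into generators whose first $c$ members generate an ideal of codimension $c$. The result is homogeneous if the $f_i$ are forms of one degree.*

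*(ii) Any presentation of a graded ring $S/J$ can be enlarged by $O(m)$ new variables and as many linear trinomials, so that $d$ of the variables form a Noether normalization.*

*Proof.* For (i), apply Theorem 2.1(a) to the complement of the zero set of the $f_i$. For (ii), introduce a new variable for the result of each step in Theorem 2.1(b). ∎

### Words that move tokens

Place a token on each element of a set $P\subseteq[m]$, and read a word from left to right. At the pair $(i,j)$, if $i$ is occupied and $j$ is vacant, we have the option of moving the token from $i$ to $j$. Call the word *universal* if, whenever $|P|=|Q|$, the tokens can be brought from $P$ to $Q$.

**Proposition 2.3.** *For every $m$ there is a universal word of length at most $12000\,m$. For any universal word, every minor of $g(t)$ is a nonzero polynomial in $t$.*

A universal word is a superconcentrator that uses no extra storage. The recursion below follows the pattern of [Valiant 1976] and [Pippenger 1977]; related in-place rearrangements are studied in [Peserico 2018]. Superconcentrators are used to compress matrices in [Cheung-Kwok-Lau 2013]. Our deduction of Theorem 2.1 is modeled on the transversality theorems for non-transitive group actions of Speiser and of [Sierra 2009], with the diagonal torus as the group.

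### Proofs

*Proof of Proposition 2.3.* The word that lists all ordered pairs is universal: match $P\setminus Q$ with $Q\setminus P$, and move tokens along the matching. This settles the case $m<20$.

Let $m\ge20$, $w=\lceil m/4\rceil$ and $W=[w]$. We need a graph $G$ on $[m]$, with at most $200m$ edges, such that:

1. any two disjoint sets of size greater than $w/2$ are joined by an edge;
2. any set $A\subseteq[m]\setminus W$ with $|A|\le w/2$ has at least $|A|$ neighbors in $W$.

Let each vertex choose, uniformly and independently, 100 neighbors in $[m]$ and 100 in $W$, and discard loops. Condition 1 fails with probability at most $3^m(7/8)^{100m/8}<1/2$. Condition 2 fails with probability at most
$$\sum_{1\le a\le w/2}\binom ma\binom wa\Bigl(\frac aw\Bigr)^{100a}\le\sum_{a\ge1}\bigl(4e^2\,2^{-98}\bigr)^a<1/2.$$
So $G$ exists.

Let $E$ be a word that lists the edges of $G$ in both directions. During $E$ we can move tokens from occupied to vacant places along any matching of $G$. Let $R$ be a universal word on $W$, given by induction. We claim that $ERERER$ is universal. Since $w\le0.3\,m$, its length is at most $1200\,m+3\cdot12000\,w\le12000\,m$.

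Use the first $E$ to move tokens along a maximal matching between $P\setminus Q$ and $Q\setminus P$, and call the new position $P$ again. The sets $P\setminus Q$ and $Q\setminus P$ now have equal size and no edge between them. By condition 1, this size is at most $w/2$.

Let $A$ and $A'$ be the parts of $P\setminus Q$ and $Q\setminus P$ outside $W$. By condition 2 and Hall's theorem, they can be matched in $G$ to subsets $M$ and $M'$ of $W$. Counting tokens gives
$$|P\cap W|+|A|=|Q\cap W|+|A'|.\tag{2.1}$$

Suppose that $W$ has at least $w/2$ vacant places. Use $R$ to vacate $M$, and $E$ to move the tokens of $A$ to $M$. By (2.1), $W$ now holds at least $|A'|$ tokens. Use $R$ to fill $M'$, and $E$ to move these tokens to $A'$.

Otherwise $W$ holds more than $w/2$ tokens, and we proceed in the opposite order. First fill $M'$ and move its tokens to $A'$. By (2.1), this leaves at least $|A|$ vacant places in $W$. Then vacate $M$ and move in the tokens of $A$.

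In both cases the occupied places outside $W$ are now those of $Q$, and the last $R$ finishes the job.

For the second statement, let $e_P$ denote the standard basis vectors of the exterior algebra of $k^m$. The elementary matrix of step $\ell$ sends $e_P$ to $e_P\pm t_\ell\,e_{(P\setminus\{i_\ell\})\cup\{j_\ell\}}$ if $i_\ell\in P$ and $j_\ell\notin P$, and fixes $e_P$ otherwise. Hence the minor of $g(t)$ with rows $Q$ and columns $P$ is a sum over the ways of bringing tokens from $P$ to $Q$. Each way contributes $\pm\prod t_\ell$, the product being over the steps at which a token moves. Different ways give different monomials, so there is no cancellation. ∎

*Proof of Theorem 2.1.* Take a universal word of length $L\le12000\,m$. Let $T\subseteq\mathbf A^L$ be the dense open set on which no minor of $g(t)$ vanishes. Fix $j$, and let
$$I\subset T\times(\mathbf A^m\setminus0)$$
be the scheme of pairs $(t,v)$ such that the first $j$ coordinates of $g(t)v$ vanish. We claim that $I\to\mathbf A^m\setminus0$ is smooth of relative dimension $L-j$.

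Let $(t,v)\in I$ and $g=g(t)$. The vector $v$ has more than $j$ nonzero coordinates, since otherwise a nonzero minor of $g$ would force $v=0$.

For an index $q$, let $\Pi$ be the projection onto the $q$th coordinate axis, and put $D_z=1+(z-1)\Pi$. Conjugation by a diagonal matrix only rescales the parameter of an elementary matrix. So $D_z^{-1}gD_z=g(t(z))$ for a curve $t(z)$ in $T$ with $t(1)=t$. The derivative of $g(t(z))v$ at $z=1$ is $g\Pi v-\Pi gv$. As the first $j$ coordinates of $gv$ vanish, the first $j$ coordinates of this derivative are $v_q$ times the first $j$ entries of column $q$ of $g$.

As $q$ runs through the support of $v$, these vectors span the whole $j$-dimensional space. The claim follows from the Jacobian criterion.

(a) Pull $I$ back along $f:Y\to\mathbf A^m\setminus0$. The result is smooth over $Y$ of relative dimension $L-j$. It therefore has dimension at most $\dim Y+L-j$, and it is smooth if $Y$ is. Its fibers over $T$ are the subschemes in question. The assertions follow from the theorem on fiber dimension and from generic smoothness.

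(b) Let $Z\subseteq\mathbf A^m$ be a closed cone. Applying (a) to $Z\setminus0$ gives, for almost all $t$,
$$\dim\bigl(Z\cap\{y_1=\dots=y_j=0\}\bigr)\le\max(0,\dim Z-j).\tag{2.2}$$
Taking $Z$ to be the zero set of $J$ and $j=d$ proves the first assertion.

Now choose $t$ so that (2.2) holds for every $j$ and for each of the cones $Z_i=\operatorname{supp}\operatorname{Ext}^i_S(S/J,S)$. These satisfy $\dim Z_i\le m-i$.

Let $\mathfrak p$ be a homogeneous prime, other than the irrelevant ideal, that contains $J+(y_1,\dots,y_j)$. Put $a=\operatorname{depth}(S/J)_{\mathfrak p}$. By the Auslander–Buchsbaum formula, $V(\mathfrak p)\subseteq Z_i$ for $i=\operatorname{codim}\mathfrak p-a$. For this $i$ we have $\dim Z_i\le\dim S/\mathfrak p+a$. Since $\dim S/\mathfrak p\ge1$, inequality (2.2) forces $a\ge j$.

Suppose inductively that $y_1,\dots,y_{j-1}$ is filter-regular. At any associated prime $\mathfrak p$ of $J+(y_1,\dots,y_{j-1})$ other than the irrelevant ideal, the depth of $(S/J)_{\mathfrak p}$ is exactly $j-1$. By the preceding paragraph, $\mathfrak p$ does not contain $y_j$. This completes the induction.

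(c) Let $\nu:\widetilde Y\to Y$ be a resolution of singularities, and let $\Lambda$ be the linear space $y_1=\dots=y_j=0$. Apply (a) on finitely many open sets that cover $\widetilde Y$ and trivialize $\nu^*\mathcal O(1)$. This shows that $\nu^{-1}(\Lambda)$ is smooth for almost all $t$.

Under a morphism from a complete irreducible variety to projective space, the preimage of a linear space is connected whenever its codimension is less than the dimension of the image [Fulton-Lazarsfeld 1981, Theorem 2.1]. Hence $\nu^{-1}(\Lambda)$ is irreducible, and so is its image $Y\cap\Lambda$. ∎
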